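\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dom}{dom}

\title[Separation of orbits]{Separation of orbits of super Weyl groupoids for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Sergeev--Veselov deformed action of the super Weyl groupoid for all generalised root systems, including the exceptional ones. We prove that finiteness of the orbits, finite generation of the invariants and separation of the orbits are equivalent, and we list the parameters for which they fail. For every value of the parameter, two orbits are separated if and only if their closures are disjoint, and the algebra of invariants satisfies the Nullstellensatz. The conjecture of Sergeev and Veselov on general finite groupoids is proved for conformal actions and in dimension at most two, and disproved in every higher dimension.
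\end{abstract}

\tableofcontents

\section{Introduction}

The polynomial invariants of a finite group acting on a complex vector space $V$ form a finitely generated algebra and distinguish any two orbits. A finite groupoid acting on $V$ by partially defined affine maps may lose both properties, and it may even have infinite orbits.

Sergeev and Veselov \cite{SV3} studied these phenomena for an action of the super Weyl groupoid of $\mathfrak{gl}(n,m)$ which depends on a parameter $\kappa\ne0$ and comes from deformed Calogero--Moser systems \cite{SV1}. They call $\kappa$ {\it special} if $\kappa=\pm p/q$ with $1\le p\le m$, $1\le q\le n$. Their main theorem says that the orbits are all finite exactly when $\kappa$ is not negative special, that the invariants are then finitely generated, and that they separate the orbits if $\kappa$ is not special at all. They conjectured separation for positive special $\kappa$, and more generally:

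\smallskip
{\bf Conjecture} (\cite{SV3}). {\it For an affine action of a finite groupoid without infinite orbits, the invariants are finitely generated and separate the orbits.}
\smallskip

They also indicated that the orthosymplectic case is similar to that of $\mathfrak{gl}(n,m)$, and left the exceptional superalgebras open.

Later work concerns mainly the undeformed action ($\kappa=-1$). In that case Musson \cite{M1} proved the Nullstellensatz for the algebra of invariants and showed that the zero sets of invariants are the closed unions of orbits; see also Gorelik, Hinich and Serganova \cite{GHS}. In \cite{M2} he points to the deformed non-Noetherian algebras as further candidates for such a theory, and in \cite{M3} he describes one infinite orbit for $\kappa=-m/n$.

We treat all generalised root systems and all values of the parameter. Let $\Phi$ be the deformed action of the super Weyl groupoid of a generalised root system $R\subset V$ (see Section 2), and let $B=P[V]^\Phi$ be its algebra of invariants. We call the following parameters {\it critical}.

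\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$R$ & critical parameters\\
\hline
classical series & $\kappa=-p/q$, \ $1\le p\le m$, \ $1\le q\le n$\\
$D(2,1,\lambda)$ & $(\lambda_1+\lambda_2+\lambda_3)\prod_{i<j}(\lambda_i+\lambda_j)=0$\\
$G(1,2)$, the roots of $G(3)$ & $\kappa=-1,\ -3/4,\ -1/4$\\
$AB(1,3)$, the roots of $F(4)$ & $\kappa=-1,\ -2/3,\ -1/3,\ -1/9$\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{main1}
The following conditions are equivalent:
\begin{enumerate}
\item all the orbits of $\Phi$ are finite;
\item the algebra $B$ is finitely generated;
\item the algebra $B$ separates the orbits;
\item the deformed form is non-degenerate on every subspace spanned by isotropic roots;
\item the parameter is not critical.
\end{enumerate}
\end{thm}

The second theorem has no restriction on the parameter. Closures are taken in the Zariski topology, a set is {\it invariant} if it is a union of orbits, and $I(Z)\subset P[V]$ is the ideal of a set $Z$.

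\begin{thm}\label{main2}
Let $R$ and the parameter be arbitrary.

{\rm (a)} Two orbits are separated by $B$ if and only if their closures are disjoint. Every finite orbit is separated from all other orbits.

{\rm (b)} The map $Z\mapsto B\cap I(Z)$ is a bijection from the closed invariant subsets of $V$ onto the radical ideals of $B$. Its inverse sends an ideal to its zero set.
\end{thm}

This extends the Nullstellensatz of \cite{M1} from $\kappa=-1$ to the whole family. Both theorems rest on a result about general groupoids. Call an affine action {\it conformal} if, for some positive definite Hermitian form on $V$, each of its partial maps multiplies all distances by a constant (which may depend on the map).

\begin{thm}\label{main3}
The Conjecture holds for all conformal actions, and for all actions with $\dim V\le2$. In every dimension $\ge3$ there is an action with orbits of at most three points for which both of its assertions fail.
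\end{thm}

The closest general theory is that of Koll\'ar \cite{Kol}. His Lemma 17 constructs the quotient by a finite equivalence relation once a finite invariant morphism is known. Together with the explicit invariants of \cite{SV3}, it offers another route to the positive special case of $\mathfrak{gl}(n,m)$. Our proof for conformal actions needs no invariants to start with, and it still applies in the presence of infinite orbits.

\section{Super Weyl groupoids and their deformed actions}

An affine action of a finite groupoid on $V$ provides a finite set $S$ of affine bijections between affine subspaces of $V$, closed under inversion. The {\it orbits} $O(z)$ are the classes of the equivalence relation $\sim$ generated by $z\sim g(z)$, $g\in S$. They are at most countable. The {\it invariants} are the polynomials constant on the orbits. We always denote their algebra by $B$, and we call the common level sets of all invariants the {\it fibres}.

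The super Weyl groupoid \cite{SV2} of a generalised root system $R$ in the sense of Serganova \cite{Serga} is built from the set $R_{iso}$ of isotropic roots and the small Weyl group $W_0$. Let $(\,,)$ be the deformed bilinear form from \cite{SV1}. The elements of $R_{iso}$ keep their name, although they need not be isotropic for this form. The action $\Phi$ of \cite{SV3} is generated by $W_0$ and the shifts
$$
\tau_\alpha:\Pi_\alpha\to\Pi_{-\alpha},\quad \tau_\alpha(z)=z+\alpha,\qquad
\Pi_\alpha=\{z:(\alpha,z)=-\tfrac12(\alpha,\alpha)\},
$$
where $\alpha\in R_{iso}$. We have $w\tau_\alpha w^{-1}=\tau_{w\alpha}$ for $w\in W_0$, and the quadratic form $(z,z)$ is an invariant. The data are as follows, with $\kappa$ and $\lambda_i$ non-zero complex numbers.

\smallskip
{\bf Classical series.} The space $V=V_{n,m}$ has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_n$, $\delta_1,\dots,\delta_m$ with $(\varepsilon_i,\varepsilon_i)=1$, $(\delta_j,\delta_j)=\kappa$. In type $A$ we use $\mathfrak{gl}(n,m)$, as in \cite{SV3}: here $R_{iso}=\{\pm(\varepsilon_i-\delta_j)\}$, $W_0=S_n\times S_m$, and we put $\widehat W=W_0$.

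In the remaining types, which we call orthosymplectic, $R_{iso}=\{\pm\varepsilon_i\pm\delta_j\}$. Let $\widehat W$ be the group generated by $S_n\times S_m$ and all sign changes. Then $W_0$ is either $\widehat W$ or, for $\mathfrak{osp}(2n,2m)$, its subgroup of index two changing an even number of signs of the $\varepsilon_i$. In all cases $\widehat W$ permutes the orbits.

\smallskip
{\bf System $D(2,1,\lambda)$.} There is an orthogonal basis $e_1,e_2,e_3$ with $(e_i,e_i)=\lambda_i$. The set $R_{iso}$ is $\{\pm e_1\pm e_2\pm e_3\}$, and $W_0$ consists of the sign changes.

\smallskip
{\bf Systems $G(1,2)$ and $AB(1,3)$.} Here $V=E\oplus\C\delta$ is an orthogonal sum, with $E$ a complexified Euclidean space. For $G(1,2)$ we have $(\delta,\delta)=\kappa$ and $R_{iso}=\{\pm(\gamma+\delta)\}$, where $\gamma$ runs over the vertices of a regular hexagon inscribed in the unit circle. For $AB(1,3)$ we have $(\delta,\delta)=3\kappa$ and $R_{iso}=\{\pm\frac12(\gamma+\delta)\}$, where $\gamma$ runs over the vertices $\pm e_1\pm e_2\pm e_3$ of a cube and the $e_i$ are orthonormal. The group $W_0$ is generated by the symmetries of the hexagon or cube and by $\delta\mapsto-\delta$.

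\smallskip
The action $\Phi$ is always conformal. Indeed, the $\tau_\alpha$ are translations, so any $W_0$-invariant positive definite Hermitian form will do.

\section{Invariants of conformal actions}

In this section the groupoid is arbitrary. We prove a relative form of the Conjecture.

\begin{thm}\label{rel}
Let the action be conformal, and let $Y\subset V$ be a closed invariant set, possibly empty, outside of which all orbits are finite. Then

{\rm (i)} $Y$ is the zero set of $B\cap I(Y)$;

{\rm (ii)} every $f\in I(Y)$ is integral over $B$.
\end{thm}

We may assume that $Y\neq V$. A word in the elements of $S$ defines by composition an affine map $w$ on an affine subspace $\dom w$, which may be empty. The empty word defines the identity of $V$. Let $\Sigma$ be the set of all such maps with $\dom w\not\subset Y$. The first lemma does not use conformality.

\begin{lemma}\label{sigma}
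The set $\Sigma$ is finite.
\end{lemma}

\begin{proof}
Call a word {\it free} if its domain contains a point outside $Y$ whose images under the initial segments of the word are distinct. Suppose that there are arbitrarily long free words. By K\"onig's lemma there is an infinite word all of whose initial segments $w_k$ are free. The affine subspaces $\dom w_k$ decrease, so they stabilise at some $A$. The sets $A\cap Y$ and $\{z\in A:w_iz=w_jz\}$, $i\ne j$, are proper closed subsets of $A$, and countably many such subsets cannot cover $A$. This gives an infinite orbit outside $Y$, a contradiction.

So free words have length at most some $\ell$, and any two points of an orbit outside $Y$ are joined by a word of length $\le\ell$. Since $\dom w$ is irreducible, every $w\in\Sigma$ is the restriction of a word of length $\le \ell$. Write $w=g_r\cdots g_1$, put $w_k=g_k\cdots g_1$, and let $u_k$ be a word of length $\le\ell$ extending the map $w_k$. Then $\dom w_{k+1}=\dom w_k\cap\dom(g_{k+1}u_k)$. Hence $\dom w$ is an intersection of domains of words of length $\le \ell+1$, and there are finitely many possibilities for $w$.
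\end{proof}

We call the domains of the elements of $\Sigma$ {\it strata}; $V$ is one of them. The identity map of a stratum has the form $w^{-1}w$, so it lies in $\Sigma$. It follows that the intersection of two strata is a stratum or lies in $Y$, and that $w\in\Sigma$ maps each stratum contained in $\dom w$ onto a stratum. For a stratum $L$ put
$$
\Sigma_L=\{w\in\Sigma:\dom w=L\},\qquad G_L=\{w\in\Sigma_L:wL=L\},
$$
$$
\partial L=(L\cap Y)\cup\bigcup_{K\subsetneq L}K,\qquad
J_N(L)=I(L\cap Y)^N\cap\bigcap_{K\subsetneq L}I(K)^N,
$$
where $K$ runs over strata. Then $G_L$ is a finite group, and $w(\partial L)=\partial(wL)$ for $w\in\Sigma_L$.

Let $\pi_L:V\to L$ be the Hermitian orthogonal projection, which is a complex affine map. For $K\subset L$ and $w\in\Sigma_L$ we have
\begin{equation}\label{proj}
\pi_{wK}\circ w\circ\pi_L=w\circ\pi_K\circ\pi_L=w\circ\pi_K,
\end{equation}
because $w$ preserves nearest points. This is the only use of conformality.

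We say that $f\in P[V]$ is {\it $(d,N)$-flat} if $f\in I(Y)^N$ and
$$
f\equiv f\circ w\circ\pi_L \pmod{I(L)^N}
$$
for all strata $L$ of dimension $\le d$ and all $w\in\Sigma_L$. A $(\dim V,1)$-flat polynomial belongs to $B\cap I(Y)$.

\begin{lemma}\label{step}
For every $M\ge1$ there is $N\ge M$ with the following property. Let $f$ be $(d-1,N)$-flat, and suppose that for each $d$-dimensional stratum $L$ we are given $h_L\in P[L]$ such that
$$
h_{wL}\circ w=h_L\quad(w\in\Sigma_L),\qquad h_L\circ\pi_L-f\in J_N(L).
$$
Then there is a $(d,M)$-flat polynomial which equals $h_L$ on each such $L$ and equals $f$ on the strata of smaller dimension.
\end{lemma}

\begin{proof}
Put $H_L=I(Y)^M\cap\bigcap I(L')^M$, where $L'$ runs over the strata $L'\ne L$ with $\dim L'\le\dim L$. The zero set of $I(L)^M+H_L$ is $\partial L$, so this ideal contains a power of $I(L\cap Y)\prod_{K\subsetneq L}I(K)$. By the Artin--Rees lemma \cite[Cor.~10.10]{AM}, for any ideals $I,J$ and any $k$ we have $I^N\cap J\subset I^kJ$ when $N$ is large. Applying this repeatedly, we find $N\geq M$ such that $J_N(L)\subset I(L)^M+H_L$ for all strata $L$.

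For $\dim L=d$ choose $e_L\in H_L$ congruent to $h_L\circ\pi_L-f$ modulo $I(L)^M$, and put $\tilde f=f+\sum_L e_L$. Then $\tilde f\in I(Y)^M$. Moreover, $\tilde f\equiv h_L\circ\pi_L$ modulo $I(L)^M$ when $\dim L=d$, and $\tilde f\equiv f$ modulo $I(K)^M$ when $\dim K<d$. So $\tilde f$ has the required restrictions. It is $(d,M)$-flat because $\tilde f\circ w\circ\pi_L$ depends only on the restriction of $\tilde f$ to $wL$.
\end{proof}

\begin{lemma}\label{ext}
Let $L_0$ be a stratum, and let $h\in P[L_0]^{G_{L_0}}$ vanish on $\partial L_0$. Then some power of $h$ extends to an element of $B\cap I(Y)$.
\end{lemma}

\begin{proof}
Put $N_{\dim V}=1$, and let $N_{d-1}$ be the number given by Lemma \ref{step} for $M=N_d$. Let $d_0=\dim L_0$. For $d\ge d_0$ we construct $(d,N_d)$-flat polynomials $f_d$, all restricting to $h^{N_{d_0-1}}$ on $L_0$. The last of them is the required extension.

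To get $f_{d_0}$, apply Lemma \ref{step} with $f=0$. Take $h_L=(h\circ w^{-1})^{N_{d_0-1}}$ if $L=wL_0$ with $w\in\Sigma_{L_0}$, and $h_L=0$ for the other strata of dimension $d_0$. These functions are well defined and satisfy the hypotheses, since $h\circ w^{-1}\circ\pi_L$ vanishes on $\partial L$.

Now let $f=f_{d-1}$ and $N=N_{d-1}$. For $\dim L=d$ put
$$
h_L=\frac1{|\Sigma_L|}\sum_{w\in\Sigma_L}f\circ w .
$$
Then $h_{wL}\circ w=h_L$, since $\Sigma_{wL}\circ w=\Sigma_L$. It remains to check that $f\circ\psi-f\in J_N(L)$ for $\psi=w\circ\pi_L$, $w\in\Sigma_L$. As $\psi(L\cap Y)\subset Y$, both $f\circ\psi$ and $f$ lie in $I(L\cap Y)^N$. Let $K\subsetneq L$. We have $f\equiv f\circ\pi_{wK}$ modulo $I(wK)^N$, and $\psi(K)=wK$. Using (\ref{proj}) and then the flatness of $f$ along $K$, we get
$$
f\circ\psi\equiv f\circ\pi_{wK}\circ\psi=f\circ w\circ\pi_K\equiv f\pmod{I(K)^N}.
$$
Lemma \ref{step} now gives $f_d$.
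\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
(i) Let $z\notin Y$, and let $L$ be the smallest stratum containing $z$. Then $z\notin\partial L$, so some $G_L$-invariant polynomial vanishes on $\partial L$ but not at $z$. Apply Lemma \ref{ext} to it.

(ii) We show by induction on $\dim L$ that $F_L(f)$ vanishes on $L$ for some monic $F_L\in B[t]$. The case $L=V$ is the claim. The polynomial $f_1=f\prod_{K\subsetneq L}F_K(f)$ vanishes on $\partial L$. Its restriction to $L$ is a root of $\prod_{w\in G_L}(t-f_1\circ w)$. The non-leading coefficients of this product are $G_L$-invariant and vanish on $\partial L$, so they are integral over $B|_L$ by Lemma \ref{ext}. Hence $f_1|_L$ is integral over $B|_L$, and therefore so is $f|_L$.
\end{proof}

For the converse statements we need the following observation.

\begin{lemma}\label{noeth}
Suppose that the everywhere defined elements of $S$ generate a finite group $G$. If $B$ is Noetherian, then all fibres are finite.
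\end{lemma}

\begin{proof}
Choose a non-zero $\Delta\in P[V]^G$ vanishing on the domains of all other elements of $S$. Then $\Delta P[V]^G$ is an ideal of $B$, isomorphic to $P[V]^G$ as a $B$-module. So $P[V]^G$, and hence $P[V]$, is a finite $B$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let the action be conformal with finite orbits. Theorem \ref{rel}(ii) with $Y=\emptyset$ shows that $P[V]$ is a finite $B$-module. So $B$ is finitely generated by the Artin--Tate theorem \cite[Prop.~7.8]{AM}. Theorem \ref{rel}(i), with $Y$ an orbit, gives separation.

If $\dim V\le2$, every action with finite orbits is conformal. Indeed, by Lemma \ref{sigma} the everywhere defined maps generate a finite group, whose linear parts preserve a positive definite Hermitian form. The other maps are defined on points or lines, so they scale distances automatically.

For the counterexample, parametrise three planes in $\C^3$ by
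$$
\phi_1(s,t)=(2t,0,s),\quad \phi_2(s,t)=(0,2t,s),\quad \phi_3(s,t)=(t,t,s+t).
$$
The groupoid with three objects and exactly one morphism from each object to each object acts by the maps $\phi_j\phi_i^{-1}$. The planes meet only along the third coordinate axis, which all these maps fix pointwise. So the orbits have at most three points. If $f$ is an invariant, then $f\circ\phi_1=f\circ\phi_2=f\circ\phi_3$. Differentiating in $t$ at $t=0$ we obtain
$$
2\partial_1f=2\partial_2f=\partial_1f+\partial_2f+\partial_3f
$$
on the axis. Hence $\partial_3f=0$ there, and the whole axis lies in one fibre. Thus $B$ does not separate the orbits, and by Lemma \ref{noeth} it is not finitely generated. In higher dimensions take the product with a vector space.
\end{proof}

The mechanism of this example, a shear along an infinitesimal neighbourhood, is that of the non-Noetherian quotients in \cite[Section 2]{Kol}. The point here is that it can be realised by linear maps.

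\section{Finite orbits and their separation}

We return to the action $\Phi$. From now on $Y$ denotes the union of all its infinite orbits.

A {\it path} is a sequence of distinct points $z_0,\dots,z_k$ with $z_i=\tau_{\alpha_i}(z_{i-1})$; the roots $\alpha_i$ are its {\it steps}. Since $W_0$ permutes the shifts, $O(z)$ consists of the $W_0$-images of the ends of the paths starting at $z$. So $z\in Y$ if and only if paths of every length start at $z$. A path with $k\ge1$ is {\it periodic} if $z_k-z_0$ is orthogonal to all its steps.

\begin{lemma}\label{periodic}
The set $Y$ is closed, and every infinite orbit contains a periodic path.
\end{lemma}

\begin{proof}
Whether the points $z_0+\alpha_1+\dots+\alpha_i$ are distinct does not depend on $z_0$. So the starting points of the paths of length $k$ form a finite union of affine subspaces, and $Y$ is the intersection of these unions over all $k$.

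Let $O$ be an infinite orbit. Among the subspaces spanned by isotropic roots, choose a minimal subspace $U$ such that $O$ contains arbitrarily long paths with steps in $U$. By minimality there is $\ell$ such that any $\ell$ consecutive steps of such a path span $U$. The equalities
$$
(z_i,\alpha_j)=-\tfrac12(\alpha_j,\alpha_j)-(\alpha_{i+1}+\dots+\alpha_{j-1},\alpha_j),\qquad i<j\le i+\ell,
$$
show that the functional $(z_i,\cdot)|_U$ is determined by the next $\ell$ steps. So on a sufficiently long path two different points define the same functional. The part of the path between them is periodic.
\end{proof}

\begin{corollary}\label{finfib}
For every value of the parameter, each finite orbit is a fibre.
\end{corollary}

\begin{proof}
Let $O$ be a finite orbit and $z\notin O$. Theorem \ref{rel}(i) applies both to $Y$ and to $Y\cup O$. If $z\in Y$, there is an invariant vanishing on $Y$ but not on $O$. If $z\notin Y$, there is one vanishing on $Y\cup O$ but not at $z$.
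\end{proof}

\begin{lemma}\label{degen}
The form is degenerate on some subspace $U$ spanned by isotropic roots if and only if the parameter is critical.
\end{lemma}

\begin{proof}
In the classical series, regard the roots spanning $U$ as edges of a graph on the vertices $\varepsilon_i,\delta_j$. Then $U$ is the orthogonal sum of the spans of the components. A component with $q\ge1$ vertices $\varepsilon_i$ and $p\ge1$ vertices $\delta_j$ spans either a coordinate subspace or a hyperplane in it. The normal to this hyperplane is $\sum\pm\varepsilon_i+\kappa^{-1}\sum\pm\delta_j$, so the hyperplane is degenerate exactly when $q+p/\kappa=0$. All $p\le m$, $q\le n$ occur.

For $D(2,1,\lambda)$ the proper non-zero subspaces $U$ are the lines through the roots, which have square $\lambda_1+\lambda_2+\lambda_3$, and the planes with orthogonal bases $e_i\pm e_j$, $e_k$.

For $G(1,2)$ and $AB(1,3)$ a non-zero $U$ corresponds to the affine span $A$ of a set of vertices $\gamma$. Let $\gamma_0$ be the point of $A$ nearest to the origin. Then $U$ is the orthogonal sum of the direction of $A$ and the line $\C(\gamma_0+\delta)$. So it is degenerate exactly when $(\delta,\delta)=-|\gamma_0|^2$, and then its radical is this line. For the hexagon the non-zero values of $|\gamma_0|^2$ are $1,\frac34,\frac14$. For the cube they are $3$ (a vertex), $2$ (an edge), $1$ (a face or its diagonal) and $\frac13$ (the equilateral triangle formed by the neighbours of a vertex).
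\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
As $\Phi$ is conformal, (1) implies (2) and (3) by Theorem \ref{main3}. Lemma \ref{noeth} shows that (2) implies (1). An infinite orbit has uncountable closure, which lies in one fibre and meets other orbits; so (3) implies (1). Conditions (4) and (5) are equivalent by Lemma \ref{degen}. The steps of a periodic path span a degenerate subspace, so (4) implies (1) by Lemma \ref{periodic}. Finally, (1) implies (5) because $Y\ne\emptyset$ at every critical value, as Propositions \ref{class} and \ref{exc} below show.
\end{proof}

\section{Critical values of the parameter}

Write $z\approx z'$ if $z$ and $z'$ belong to the same closed invariant sets. This equivalence relation is implied by $\sim$, and the invariants are constant on its classes.

A {\it cylinder} is a pair $(L,v)$, where $L$ is an affine subspace and $v\neq 0$ is a vector parallel to $L$, such that $z\sim z+v$ for all $z\in L$. Any closed set containing the orbit of a point of $L$ contains the line through that point in the direction $v$. Hence $L\subset Y$ and
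\begin{equation}\label{slide}
z+tv\in\overline{O(z)},\qquad z+tv\approx z\qquad(z\in L,\ t\in\C).
\end{equation}
In the undeformed case, the motion along such lines is Musson's continuous Weyl groupoid \cite{M1}.

\subsection{Classical series}
Let $\kappa=-p/q$ with $p\le m$ and $q\le n$ coprime positive integers. We use the coordinates $a_i=(z,\varepsilon_i)$, $b_j=(z,\delta_j)$. The shift $\tau_{\varepsilon_i-\delta_j}$ takes the form
\begin{equation}\label{move}
(a_i,b_j)=(c-\tfrac12,\ c+\tfrac\kappa2)\ \longmapsto\ (c+\tfrac12,\ c-\tfrac\kappa2),\qquad c\in\C.
\end{equation}
The {\it diagram} of $z$ consists of the following $n+m$ arrows in $\C$:
$$
a_i-\tfrac\kappa2\to a_i+\tfrac\kappa2,\qquad b_j-\tfrac12\to b_j+\tfrac12 .
$$
In the orthosymplectic case we double it, by adding the arrows of $-z$.

Let $\Z[\C]$ be the group ring with basis $t^c$, $c\in \C$. We write $H(c)$ for the coefficient of $t^c$ in $H$, and put $\langle c\rangle=t^{c/2}-t^{-c/2}$. Let $\mu$ and $\nu$ be the sums of the $t^c$ over the midpoints $c$ of the arrows of the first and second kind. The {\it boundary} of the diagram (heads minus tails) is
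$$
D_z=\langle\kappa\rangle\mu+\langle1\rangle\nu .
$$
The shift (\ref{move}) adds $t^c(\langle1\rangle,-\langle\kappa\rangle)$ to $(\mu,\nu)$; for the doubled diagram, $t^c$ is replaced by $t^c-t^{-c}$. So $D_z$ is preserved by this shift and by $\widehat W$, and hence by all the shifts. Therefore the polynomials
\begin{equation}\label{Q}
Q_l(z)=\sum_sD_z(s)s^l,\qquad l\ge0,
\end{equation}
are invariants, and points of one fibre have the same boundary. In type $A$, the boundary is, up to a change of coordinates, the divisor of the rational function used in \cite[Section 4]{SV3}.

The two ends of an arrow lie in one coset of $\Gamma=q^{-1}\Z$. A {\it block} is a coset $C$ of $\Gamma$ in type $A$, and a union $C\cup-C$ in the orthosymplectic case. We assign each coordinate to the block containing the ends of its arrow. Write $z\simeq z'$ if $z\sim\sigma z'$ for some $\sigma\in\widehat W$. The next lemma is a height function argument of the kind familiar from tilings; the dimensions in it are arbitrary.

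\begin{lemma}\label{height}
Let $z\in V_{n_1,m_1}$ and $z'\in V_{n_2,m_2}$ have the same boundary, and let all their coordinates belong to one block. Then $(n_2-n_1,m_2-m_1)=k(q,p)$ for an integer $k$. If $k=0$, then $z\simeq z'$.
\end{lemma}

\begin{proof}
Put $x=t^{1/q}$ and $[r]=1+x+\dots+x^{r-1}$. The equality of the boundaries reads
$$
[p]\,t^{1/2}(\mu'-\mu)=[q]\,t^{-\kappa/2}(\nu'-\nu).
$$
The ring $\Z[\C]$ is free over $\Z[x^{\pm1}]$, where $[p]$ and $[q]$ are coprime. Hence
$$
t^{1/2}(\mu'-\mu)=[q]F,\qquad t^{-\kappa/2}(\nu'-\nu)=[p]F
$$
for some $F\in\Z[\C]$. Summing the coefficients over a coset of $\Gamma$, we see that in each coset the numbers of arrows of the two kinds differ by a multiple of $(q,p)$. This gives the first claim, unless the diagram is doubled and $C=-C$. In that case $2(n_2-n_1,m_2-m_1)$ is a multiple of $(q,p)$, and the multiplier is even because $p$ and $q$ are coprime.

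If $k=0$, the coefficients of $F$ sum to zero on every coset. Thus $F=(x-1)H$ and
$$
(\mu'-\mu,\nu'-\nu)=H\cdot(\langle1\rangle,-\langle\kappa\rangle).
$$
For doubled diagrams, symmetry gives $H(-c)=-H(c)$. We use induction on $\sum_c|H(c)|$. If $H=0$, then $z'\in\widehat Wz$. Otherwise, interchanging $z$ and $z'$ if necessary, we may assume that $\max H>0$. Among the points where this maximum is attained, choose $c$ with the smallest real part. Since $\kappa<0$,
\begin{align*}
\mu(c-\tfrac12)&=\mu'(c-\tfrac12)+H(c)-H(c-1)>0,\\
\nu(c+\tfrac\kappa2)&=\nu'(c+\tfrac\kappa2)+H(c)-H(c+\kappa)>0 .
\end{align*}
So the shift (\ref{move}) can be applied to a $\widehat W$-image of $z$. It replaces $H$ by $H-t^c$, or by $H-t^c+t^{-c}$ in the doubled case, where $c\neq0$. This decreases $\sum|H(c)|$.
\end{proof}

Suppose that the arrows of some of the coordinates, taken in a fixed order, form a closed directed circuit. Such a circuit has zero boundary. By Lemma \ref{height} in type $A$, adding $1/q$ to all these coordinates does not change the orbit. The points with such a circuit therefore form a cylinder, whose vector $v$ adds $1/q$ to each coordinate in the circuit. These cylinders and their $\widehat W$-images will be called {\it circuit cylinders}.

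Let $c(s)\in V_{q,p}$ be the circuit which goes from $s$ to $s+p$ by $p$ arrows of the second kind and returns by $q$ arrows of the first kind.

\begin{prop}\label{class}
The set $Y$ is non-empty. If $z,z'\in Y$ lie in one fibre, then $z\approx z'$ and the closures of their orbits meet.
\end{prop}

\begin{proof}
The circuit $c(s)$ shows that there is a cylinder, so $Y\neq\emptyset$.

Let $z,z'$ lie in one fibre, and compare them block by block. By Lemma \ref{height}, in each block the part with more coordinates is $\simeq$ to the other part together with several circuits $c(s)$. Collecting the smaller parts into $z_0$, we get
\begin{equation}\label{core}
z\simeq(z_0,c(s_1),\dots,c(s_k)),\qquad z'\simeq(z_0,c(s_1'),\dots,c(s_k')),
\end{equation}
with the same $k$ because the total numbers of coordinates agree.

If $z\in Y$, we can arrange that $k\ge1$. Indeed, some coordinate takes infinitely many values on $O(z)$, and hence all but finitely many complex values on $\overline{O(z)}$. So the fibre contains a point $z''$ with a coordinate in a block where $z$ has none. The decomposition of the pair $z,z''$ has $k\ge1$. If $k=0$ in (\ref{core}), then $z\simeq z'$, and the new decomposition of $z$ serves for both points.

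Let $\mathcal F$ be the set of all points $(z_0,c(s_1),\dots,c(s_k))$ with $s_i\in\C$. The circuits can be shifted independently by elements of $\Gamma$ without leaving the orbit. So for some $\sigma\in\widehat W$ the set $\sigma\mathcal F$ lies in $\overline{O(z)}$, and by (\ref{slide}) all its points are $\approx z$. The same holds for $z'$ with some $\sigma'$. Since $k\ge1$, there is $z^*\in\mathcal F$ with $a_i=0$ for some $i$, and then $\widehat Wz^*=W_0z^*$. Orbit closures are $W_0$-stable, so $z^*$ lies in both closures and $z\approx z^*\approx z'$.
\end{proof}

\subsection{Exceptional systems}
Here all infinite orbits are governed by a single slice.

\begin{prop}\label{exc}
Let $R$ be exceptional and the parameter critical. There are a non-empty affine subspace $T\subset Y$ and a subgroup $G\subset W_0$ preserving it such that

{\rm (i)} for every $z\in Y$ there is $z^*\in T\cap\overline{O(z)}$ with $z^*\approx z$;

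{\rm (ii)} the restriction of $B$ to $T$ is $P[T]^G$.

\noindent In particular, if $z,z'\in Y$ lie in one fibre, then $z\approx z'$ and the closures of their orbits meet.
\end{prop}

\begin{proof}
The last claim follows because $z^*$ and $z'^*$ are $G$-conjugate by (ii). The group $W_0$ contains $-1$ and is transitive on $R_{iso}$. Put $(\alpha,\alpha)=2\omega$ for $\alpha\in R_{iso}$.

\smallskip
{\bf Case 1: $\omega=0$.} This is the undeformed case, known from \cite{M1}; we include the short argument. The pairs $(\alpha^\perp,\alpha)$ are cylinders, and $Y$ is the union of the hyperplanes $\alpha^\perp$. By (\ref{slide}), property (i) holds for any complement $T$ of $\C\alpha$ in $\alpha^\perp$. If $\dim V=3$, take $G=\{\pm1\}$. Then $(z,z)$ generates $P[T]^G$.

For $AB(1,3)$ take $\alpha=\frac12(e_1+e_2+e_3+\delta)$, $T=\{\sum x_ie_i:\sum x_i=0\}$ and $G=S_3\times\{\pm1\}$. This is a dihedral group with basic invariants of degrees $2$ and $6$. Consider
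$$
f(z)=\sum_{\beta}(\beta,z)^6-\sum_{\beta\in R_{iso}}(\beta,z)^6,
$$
where the first sum is over the roots $\pm e_i\pm e_j$, $\pm e_i$, $\pm\delta$. At the point $z=\sum x_ie_i+2t\alpha$ of $\alpha^\perp$, the values $(\beta,z)$ in the first sum are, up to sign, $x_i-x_j$, $x_i-2t$, $x_i+t$, $3t$. In the second sum they are $0$, $x_i-2t$, $x_i+t$, $3t$. So $f(z)=2\sum_{i<j}(x_i-x_j)^6$ does not depend on $t$, and $f\in B$. The values at $(1,-1,0)$ and $(1,1,-2)$ show that $f|_T$ is not proportional to $(z,z)^3$. This proves (ii).

\smallskip
In the other cases $\omega\ne0$. By Lemma \ref{periodic} an infinite orbit contains a periodic path $z_0,\dots,z_k$. The span $U$ of its steps is one of the degenerate subspaces listed in the proof of Lemma \ref{degen}. It has dimension $2$ or $3$, and its radical is spanned by $z_k-z_0$. Since $(z_k,z_k)=(z_0,z_0)$, all the $z_i$ are orthogonal to this radical.

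\smallskip
{\bf Case 2: $\omega\ne0$, except for $AB(1,3)$ with $\kappa=-1/9$.} At these critical values there is a degenerate plane, and hence a pair of non-proportional isotropic roots with $(\alpha_1,\alpha_2)=-2\omega$. For any such pair put
$$
L=-\tfrac12\alpha_1+\{\alpha_1,\alpha_2\}^\perp,\qquad v=\alpha_1+\alpha_2 .
$$
Then $v\in\{\alpha_1,\alpha_2\}^\perp$, and $\tau_{\alpha_2}\tau_{\alpha_1}$ is defined on $L$. So $(L,v)$ is a cylinder.

The first step $\alpha_1$ of our periodic path belongs to such a pair, with $v$ spanning the radical of $U$. This is clear if $\dim U=2$. If $U$ corresponds to a face of the cube, take for $\alpha_2$ the root given by the opposite vertex of this face. The vector $z_0+\frac12\alpha_1$ is orthogonal to $\alpha_1$ and to $v$, so $z_0\in L$.

If $\dim V=3$, then $L=-\frac12\alpha_1+\C v$. As $W_0$ is transitive on $R_{iso}$, we can take for $T$ the single point $-\frac12\alpha_1$ for one fixed pair.

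For $AB(1,3)$ all the pairs $(\alpha_1,\alpha_2)$ are $W_0$-conjugate. We may assume that they correspond to the vertices $(1,1,1)$, $(1,1,-1)$ if $\kappa=-2/3$, and to $(1,1,1)$, $(-1,-1,1)$ if $\kappa=-1/3$. Then $L=T+\C v$, where $T=-\frac12\alpha_1+\C(e_1-e_2)$, which gives (i). Let $G$ be generated by the transposition of $e_1$ and $e_2$. Then $(z,z)$ generates $P[T]^G$.

\smallskip
{\bf Case 3: $AB(1,3)$ with $\kappa=-1/9$.} Now $U$ corresponds to one of the eight equilateral triangles, which are $W_0$-conjugate. It contains three pairs of isotropic roots $\pm\beta_1,\pm\beta_2,\pm\beta_3$, with $(\beta_i,\beta_j)=-\omega$ for $i\ne j$. A subgroup $S_3\subset W_0$ permutes the $\beta_i$, and $U^\perp$ is spanned by $v=\beta_1+\beta_2+\beta_3$.

Put $\theta_i=(z,\beta_i)/\omega$. On our path $\theta_1+\theta_2+\theta_3=0$. The step $\pm\beta_i$ is possible when $\theta_i=\mp1$; it adds $\pm2$ to $\theta_i$ and $\mp1$ to the other two entries. The path has at least two steps, so at $z_1$ two of the entries are $\pm1$. Hence $\theta(z_1)$ is a permutation of $\pm(1,1,-2)$ or of $(-1,0,1)$.

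In the first case the only available steps in $U$ are the edges of the hexagon
\begin{multline*}
(-1,-1,2)\xrightarrow{\beta_1}(1,-2,1)\xrightarrow{-\beta_3}(2,-1,-1)\xrightarrow{\beta_2}(1,1,-2)\\
\xrightarrow{-\beta_1}(-1,2,-1)\xrightarrow{\beta_3}(-2,1,1)\xrightarrow{-\beta_2}(-1,-1,2).
\end{multline*}
Its steps sum to zero, so it closes up in $V$. Its six vertices have different $\theta$, so it contains no periodic path. Thus every infinite orbit meets the line $L=\{\theta=(-1,0,1)\}$. The sequence
$$
(-1,0,1)\xrightarrow{\beta_1}(1,-1,0)\xrightarrow{\beta_2}(0,1,-1)\xrightarrow{\beta_3}(-1,0,1)
$$
shows that $(L,v)$ is a cylinder, and we take for $T$ any point of $L$.
\end{proof}

\section{Separation of closed invariant sets}

At a critical value $P[V]$ is not finite over $B$, so the usual lying-over argument is unavailable. We replace it by a valuative one, in which the coordinates that go to infinity are brought back along cylinders.

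\begin{prop}\label{lift}
Let the parameter be arbitrary, let $Z$ be a closed invariant set, and let $\chi:B\to\C$ be a homomorphism of $\C$-algebras vanishing on $B\cap I(Z)$. Then $\chi$ is the evaluation at a point of $Z$.
\end{prop}

\begin{proof}
Consider the following data: a field $\K\supset\C$, a valuation ring $\OO\supset\C$ of $\K$ with residue map $\rho:\OO\to\C$, and a point $\zeta\in Z(\K)$, such that
$$
f(\zeta)\in\OO,\qquad\rho(f(\zeta))=\chi(f)\qquad\text{for all } f\in B.
$$
Such data exist. Indeed, the prime ideal $\ker\chi$ contains $B\cap I(Z_1)$ for some irreducible component $Z_1$ of $Z$. By \cite[Thm.~5.21]{AM}, the resulting homomorphism $B|_{Z_1}\to\C$ extends to a valuation ring of $\K=\C(Z_1)$, and we take for $\zeta$ the generic point of $Z_1$.

Fix linear coordinates on $V$, using $a_i,b_j$ in the classical case. Choose the data so that $\zeta$ has as few coordinates outside $\OO$ as possible. If there are none, $\rho(\zeta)$ is the required point.

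Otherwise let $\xi\notin\OO$ be a coordinate of $\zeta$ with the smallest valuation. The valuation ring $\OO[\xi]$ contains all the coordinates, and its maximal ideal is $\mathfrak p=\bigcap_l\xi^{-l}\OO\subset\ker\rho$. Replace $\K$, $\OO$, $\zeta$ by $\OO[\xi]/\mathfrak p$, $\OO/\mathfrak p$ and $\zeta\bmod\mathfrak p$. The same coordinates lie outside $\OO$ as before, and now
\begin{equation}\label{arch}
\bigcap_{l\ge0}\xi^{-l}\OO=0 .
\end{equation}

Suppose first that $R$ is classical and $\kappa$ is critical. The diagram of $\zeta$ and its boundary $D_\zeta$ make sense in $\K$, and by (\ref{Q}) we have $\sum_sD_\zeta(s)s^l\in\OO$ for all $l\ge0$. Let $s\in\xi+\C$. Choose a polynomial $F$ over $\OO$ with $F(s)\neq0$ which vanishes at all other points of the support of $D_\zeta$. Then $D_\zeta(s)F(s)s^l\in\OO$ for all $l$. Since $s/\xi$ is a unit of $\OO$, (\ref{arch}) forces $D_\zeta(s)=0$.

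So the arrows lying in $\xi+\C$ have zero boundary. There is at least one of them, and hence they contain a directed circuit. As $-\xi\notin\xi+\C$, this circuit does not use both arrows of one coordinate in a doubled diagram. Thus $\zeta\in L(\K)$ for a circuit cylinder $(L,v)$. By (\ref{slide}), translations along $v$ preserve $Z\cap L$ and the restrictions of all invariants to $L$. These are polynomial conditions, so they also hold for $\K$-points. We may therefore replace $\zeta$ by $\zeta-q\xi v$. This moves the coordinates of the circuit into $\C$ and leaves the others unchanged, contradicting the choice of the data.

In the remaining cases let $f\in I(Y)$. By Theorem \ref{rel}(ii), the product of $f$ and any polynomial is integral over $B$. As $\OO$ is integrally closed, $f(\zeta)\xi^l\in\OO$ for all $l$, so $f(\zeta)=0$ by (\ref{arch}). If the parameter is not critical, then $Y=\emptyset$ and $f=1$ gives a contradiction. If $R$ is exceptional and the parameter is critical, we conclude that $\zeta$ is a $\K$-point of $Y\cap Z$. So $\chi$ vanishes on $B\cap I(Y\cap Z)$. By Proposition \ref{exc}(i) this ideal equals $B\cap I(T\cap Z)$. By Proposition \ref{exc}(ii) the algebra $P[T\cap Z]$ is finite over $B|_{T\cap Z}$. Hence $\chi$ is the evaluation at a point of $T\cap Z$.
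\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $z,z'$ lie in one fibre. If one of their orbits is finite, the orbits coincide by Corollary \ref{finfib}. Otherwise the parameter is critical, and Proposition \ref{class} or \ref{exc} applies. In all cases $z\approx z'$ and the orbit closures meet. Conversely, orbits whose closures meet lie in one fibre. This proves (a).

Let $Z$ be closed and invariant, and let $z$ be a zero of $B\cap I(Z)$. By Proposition \ref{lift}, the fibre of $z$ contains a point $z'\in Z$. Since $z\approx z'$, we have $z\in Z$. So $Z$ is the zero set of $B\cap I(Z)$.

Finally, let $J\subset B$ be a radical ideal; its zero set is closed and invariant. Let $f\in B\setminus J$. The algebra $(B/J)[f^{-1}]$ is non-zero and has at most countable dimension over $\C$. Its quotient by a maximal ideal is a field of at most countable dimension over $\C$, and is therefore $\C$. So there is a homomorphism $\chi:B\to\C$ with $\chi(J)=0$ and $\chi(f)\ne0$. By Proposition \ref{lift} with $Z=V$, there is a zero of $J$ at which $f$ does not vanish. Thus $J$ consists of all invariants vanishing on its zero set, which proves (b).
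\end{proof}

\section{Concluding remarks}

Theorem \ref{main2} shows that, as far as closed invariant sets are concerned, a super Weyl groupoid behaves like a reductive group for every value of the parameter, even when its invariants are not finitely generated.

For positive special $\kappa$, the subalgebra generated by the explicit invariants of \cite{SV3} does not separate the orbits of the groupoid of $\mathfrak{gl}(n,m)$, as shown there. The additional invariants come from Lemma \ref{ext}, which gives no useful bound on their degrees. It would be interesting to find explicit generators in this case, and also for the deformed exceptional systems.

We have not addressed two further questions from \cite{SV3}: the Cohen--Macaulay property of the invariants, and the action on a torus. For the latter, the projections $\pi_L$ are not available globally, so Section 3 would have to be modified.

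\end{document}
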